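\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\hght}{ht}
\DeclareMathOperator{\chr}{char}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ps}[1]{[\![#1]\!]}

\begin{document}

\title{Test elements in semianalytic algebras via the Cartier operator}
\author{Claude}
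\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jiang's theorem that the Jacobian ideal of an absolutely reduced semianalytic algebra lies in the test ideal, both in characteristic $p$ and in characteristic $0$, where it also holds after regular base change. One identity for the Cartier operator takes the place of the Lipman--Sathaye theorem. The argument needs only an upper bound on the heights of minimal primes, and such a bound descends to affine algebras by Krull's height theorem. In particular the equiheight hypothesis can be dropped, here and in the application to algebras over excellent local rings.
\end{abstract}
\maketitle

\section{Introduction}

Test elements go back to the first paper of Hochster and Huneke on tight closure \cite{HH90}; see \cite{ST12} for a survey. The standard way to write one down is to take a Jacobian minor. For affine algebras this is due to Hochster and Huneke \cite[1.5.5, 2.4.10]{HH99}, \cite[\S3]{HH02}, who deduced it from the Lipman--Sathaye theorem \cite{LS81,Ho02}. Jiang \cite{Ji21} extended the result to semianalytic algebras in every characteristic, again starting from the Lipman--Sathaye theorem. We give a direct proof of Jiang's results.

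\begin{defn}\label{def-semi}
Let $K$ be a field. A \emph{semianalytic $K$-algebra} is a nonzero ring
\begin{equation}\label{eq-pres}
R=T/I,\qquad T=W^{-1}K\ps{x_1,\dots,x_n}[x_{n+1},\dots,x_N],
\end{equation}
with $W$ a multiplicative set. It is \emph{absolutely reduced} if $L\ps{x_1,\dots,x_n}\otimes_{K\ps{x_1,\dots,x_n}}R$ is reduced for every field $L\supseteq K$. The Jacobian matrix of a set of generators of $I$ presents the module of differentials $\widetilde\Omega_{R/K}$ of \cite[\S13]{Ku86}. The \emph{Jacobian ideal} $\cJ(R/K)$ is the first nonzero Fitting ideal of this module. Thus it is generated by the minors of the largest size for which some minor is nonzero in $R$.
\end{defn}

\begin{conv}
As in \cite{Ji21}, the \emph{test ideal} is $\tau(R)=\bigcap_J (J:J^*)$, where $J$ runs over the ideals of $R$. For algebras over a field $K$ of characteristic $0$, $J^*$ is the $K$-tight closure (Definition~\ref{def-tc}).
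\end{conv}

\begin{thm}\label{thm-A}
If $\chr K=p>0$ and $R$ is an absolutely reduced semianalytic $K$-algebra, then $\cJ(R/K)\subseteq\tau(R)$.
\end{thm}

\begin{thm}\label{thm-B}
If $\chr K=0$ and $R$ is a reduced semianalytic $K$-algebra, then $\cJ(R/K)\subseteq\tau(R)$. More generally, $\cJ(R/K)R'\subseteq\tau(R')$ for every flat map $R\to R'$ of noetherian $K$-algebras with geometrically regular fibers.
\end{thm}

\begin{thm}\label{thm-C}
Let $\chr K=0$, let $R$ be essentially of finite type over an excellent local $K$-algebra $A$, and let $c\in R$. If $R_c$ is regular, then a power of $c$ lies in $\tau(R)$.
\end{thm}

\begin{rmk}
These are Theorems 1.5, 1.7 and 1.9 of \cite{Ji21}, each without its equiheight hypothesis.
\end{rmk}

The main step is Lemma~\ref{lem-key}. Given $f_1,\dots,f_h\in I$, the multipliers in a tight closure relation form an ideal that is stable under $\varphi(t)=\Phi((f_1\cdots f_h)^{p-1}t)$, where $\Phi$ is the Cartier operator. If $\Delta$ is the Jacobian determinant of $f_1,\dots,f_h$ and $N-h$ further elements with product $y$, then
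\[
\varphi(y^{pk-1}\Delta)=y^{k-1}\Delta\qquad(k\geqslant1).
\]
So a stable ideal that contains some $y^k\Delta$ contains $\Delta$. This replaces both the Lipman--Sathaye theorem and the choice of generically \'etale Noether normalizations in general position. It applies as soon as $I$ is radical and its minimal primes have height \emph{at most} $h$. For that reason the passage to characteristic $0$ needs just one short descent lemma (Lemma~\ref{lem-descent}). The theory of equiheight algebras, the descent of regular sequences, free resolutions and unmixedness, and the truncation of power series in \cite[\S\S2, 6]{Ji21} are not needed.

Several ingredients are well known. Lemma~\ref{lem-cartier} is Cartier's; see \cite[Theorem 7.2]{Ka70}. The map $\varphi$ comes from Fedder \cite{Fe83}, and step (a) in the proof of Theorem~\ref{thm-p} is the pigeonhole argument of \cite{HH02}. The study of test ideals through ideals stable under such maps is described in \cite{ST12}. The closest precedent for Lemma~\ref{lem-key} that we know is the comparison by Katzman, Lyubeznik and Zhang \cite{KLZ} of the Jacobian ideal of a single polynomial or power series with its generalized test ideals. Reducing to affine algebras by N\'eron--Popescu desingularization is the strategy of \cite{HH99,Ji21}.

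Section~\ref{sec-pre} collects background, and Section~\ref{sec-jac} identifies the size of the minors that generate $\cJ(R/K)$. Theorem~\ref{thm-A} is proved in Section~\ref{sec-p}. Section~\ref{sec-def} recalls $K$-tight closure and treats affine algebras. Theorems~\ref{thm-B} and~\ref{thm-C} are proved in Section~\ref{sec-0}.

\section{Preliminaries}\label{sec-pre}

All rings are commutative and noetherian. The residue field at a prime $Q$ is $\kappa(Q)$, and the unit ideal has infinite height. When a ring $T$ has partial derivatives $\partial_j=\partial/\partial x_j$ for $1\leqslant j\leqslant N$, and $f=(f_1,\dots,f_h)$ is a sequence in $T$, we write $\cJ(f)\subseteq T$ for the ideal of $h\times h$ minors of $(\partial_jf_i)$.

\subsection{Tight closure and the Cartier operator}
In characteristic $p$, the letter $q$ stands for $p^e$ with $e\geqslant0$, and $J^{[q]}$ is generated by the $q$th powers of the elements of $J$. One has $u\in J^*$ if $cu^q\in J^{[q]}$ for all large $q$, for some $c$ in no minimal prime of the ring. We use two basic properties, only in Section~\ref{sec-def}.

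\begin{fact}\label{fact-tc}
\begin{enumerate}
\item An element lies in $J^*$ if it does so modulo every minimal prime \cite[Proposition 6.25]{HH90}.
\item (Persistence) If $B\to C$ is a map of finitely generated $\mathbb F_p$-algebras, then $J^*C\subseteq(JC)^*$ for every ideal $J\subseteq B$. The same holds for submodules of finitely generated modules \cite[Theorem 6.24]{HH94}.
\end{enumerate}
\end{fact}

Let $T$ be a regular ring of characteristic $p$. Elements $x_1,\dots,x_N$ form a \emph{$p$-basis} if every $t\in T$ is uniquely a sum $\sum_a t_a^px^a$ over $a\in\{0,\dots,p-1\}^N$. Then $\Omega=\Omega_{T/\mathbb F_p}$ is free on the $\dd x_j$. Put
\[
\Phi(t)=t_{(p-1,\dots,p-1)}.
\]
This map is additive, satisfies $\Phi(s^pt)=s\Phi(t)$ and $\Phi(\partial_jt)=0$, and commutes with localization. Over a perfect field $K$, the variables form a $p$-basis of the ring $T$ in \eqref{eq-pres}, and of any \'etale $K[x_1,\dots,x_N]$-algebra. So for any $K$ of characteristic $p$, the ring $T$ in \eqref{eq-pres} has a faithfully flat regular extension with $p$-basis $x_1,\dots,x_N$, namely
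\begin{equation}\label{eq-Tprime}
T'=W^{-1}\overline K\ps{x_1,\dots,x_n}[x_{n+1},\dots,x_N].
\end{equation}

\begin{lem}[Cartier]\label{lem-cartier}
Let $T$ have $p$-basis $x_1,\dots,x_N$, let $g_1,\dots,g_N\in T$, and put $\Delta=\det(\partial_jg_i)$. Then $\Phi\big((g_1\cdots g_N)^{p-1}\Delta\big)=\Delta$.
\end{lem}

\begin{proof}
Let $T$ act on $\Omega/\dd T$ through Frobenius. The map $g\mapsto g^{p-1}\dd g$ from $T$ to this module satisfies the Leibniz rule. It is additive, as one sees by differentiating the integer polynomial $((X+Y)^p-X^p-Y^p)/p$. So it is a derivation, and therefore
\[
g_i^{p-1}\dd g_i\equiv\sum_j(\partial_jg_i)^p\,x_j^{p-1}\dd x_j\pmod{\dd T}.
\]
Both sides are closed forms, and the product of a closed form and an exact form is exact. Taking the exterior product over $i$ shows that $(g_1\cdots g_N)^{p-1}\Delta-\Delta^p(x_1\cdots x_N)^{p-1}$ is the coefficient of an exact $N$-form. It therefore has the form $\sum_j\partial_jt_j$, and is killed by $\Phi$.
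\end{proof}

\subsection{Regular maps}
A ring map is \emph{regular} if it is flat with geometrically regular fibers. An $R$-algebra is \emph{standard smooth} if it has the form $R[Y_1,\dots,Y_m]/(G_1,\dots,G_\ell)$ with $\det(\partial G_i/\partial Y_j)_{i,j\leqslant \ell}$ invertible in the quotient. Such an algebra is \'etale over $R[Y_{\ell+1},\dots,Y_m]$.

\begin{thm}[Popescu; {\cite[Theorem 1.1]{Sw98}, \cite[Tags 07GC, 07CI]{Stacks}}]\label{thm-popescu}
If $R\to S$ is regular, then $S$ is a filtered colimit of standard smooth $R$-algebras.
\end{thm}

The next result is needed only because $R'$ in Theorem~\ref{thm-B} is not assumed to be excellent.

\begin{thm}[Andr\'e \cite{An74}]\label{thm-andre}
A flat local map of local rings with excellent source and geometrically regular closed fiber is regular.
\end{thm}

\section{Regularity and Jacobian Ideals}\label{sec-jac}

This section is the classical Jacobian criterion in the form we need. Let $T$ be a regular ring that has a finite $p$-basis or is as in \eqref{eq-pres}. For each prime $Q$, the partial derivatives define a $\kappa(Q)$-linear map
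\[
\nabla_Q\colon QT_Q/Q^2T_Q\longrightarrow\kappa(Q)^N,\qquad g\mapsto(\partial_1g,\dots,\partial_Ng).
\]

\begin{lem}\label{lem-jac}
\begin{enumerate}
\item If $f_1,\dots,f_h\in Q$ and $\hght Q<h$, then $\cJ(f)\subseteq Q$.
\item If $x_1,\dots,x_N$ is a $p$-basis, or if $T$ is as in \eqref{eq-pres} with $\chr K=0$, then $\nabla_Q$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
The source of $\nabla_Q$ has dimension $\hght Q$, which gives (1). For a $p$-basis, $\nabla_Q$ is the conormal map to $\Omega\otimes\kappa(Q)$. It is injective because $\kappa(Q)$ is separable over $\mathbb F_p$ \cite[Theorems 25.2, 26.9]{Ma86}.

In characteristic $0$, let $\fq$ be the contraction of $Q$ to $C=K\ps{x_1,\dots,x_n}$. Choose $y_1,\dots,y_d\in C$ lifting a system of parameters of $C/\fq$, and $w_1,\dots,w_e\in T$ lifting a transcendence basis of $\kappa(Q)$ over $\kappa(\fq)$. Then $d=n-\hght\fq$ and $e=N-n-(\hght Q-\hght\fq)$. If $v\in\kappa(Q)^N$ is orthogonal to the image of $\nabla_Q$, then $D=\sum v_j\partial_j$ induces a derivation of $\kappa(Q)$. Suppose that $D$ kills all $y_i$ and $w_i$. By the chain rule it kills $K\ps{y}[w]$, over which $\kappa(Q)$ is algebraic. Hence $D=0$ and $v_j=Dx_j=0$ for all $j$. So these vectors $v$ form a space of dimension at most $d+e=N-\hght Q$, and $\nabla_Q$ has rank $\hght Q$.
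\end{proof}

\begin{cor}\label{cor-jac}
Let $R=T/I$ as in \eqref{eq-pres} be reduced, and absolutely reduced if $\chr K=p$. Let $h$ be the largest height of a minimal prime of $I$.
\begin{enumerate}
\item $\cJ(R/K)$ is generated by the $h\times h$ minors of the Jacobian matrix.
\item If $\chr K=0$, $R$ is a domain and $R_\fq$ is regular, then $\cJ(R/K)\not\subseteq\fq$.
\end{enumerate}
\end{cor}

\begin{proof}
Minors of size greater than $h$ vanish in $R$ by Lemma~\ref{lem-jac}(1). Suppose that $\nabla_Q$ is injective, $(T/I)_Q$ is regular and $\hght IT_Q=h$. Then $h$ of the generators of $I$ are independent in $QT_Q/Q^2T_Q$, so some $h\times h$ minor lies outside $Q$. In characteristic $0$ this proves (1), by taking for $Q$ a minimal prime of $I$ of height $h$, and then also (2). In characteristic $p$, apply the same observation in $T'$ to the radical ideal $IT'$, which has a minimal prime of height $h$ by faithful flatness.
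\end{proof}

\section{Test Elements in Characteristic \texorpdfstring{$p$}{p}}\label{sec-p}

\begin{lem}\label{lem-key}
Let $T$ be a regular ring with $p$-basis $x_1,\dots,x_N$. Let $f_1,\dots,f_h\in T$ and put $\varphi(t)=\Phi((f_1\cdots f_h)^{p-1}t)$. If $\fc$ is an ideal with $\varphi(\fc)\subseteq\fc$ and $\hght(\fc:\cJ(f))>h$, then $\cJ(f)\subseteq\fc$.
\end{lem}

\begin{proof}
Suppose not, and localize at a minimal prime $Q$ of $\fc:\cJ(f)$. The ideal $\fc$ remains stable, since $\varphi(t/s^p)=\varphi(t)/s$. Now $(T,Q)$ is local of dimension greater than $h$, we still have $\cJ(f)\not\subseteq\fc$, and a power of $Q$ multiplies $\cJ(f)$ into $\fc$.

By Lemma~\ref{lem-jac}(2) and Nakayama's lemma, $\Omega$ has a basis $\dd y_1,\dots,\dd y_N$ with $y_1,\dots,y_{h+1}\in Q$. We have
\[
\cJ(f)\,\dd x_1\wedge\dots\wedge\dd x_N=\dd f_1\wedge\dots\wedge\dd f_h\wedge\textstyle\bigwedge^{N-h}\Omega .
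\]
So $\cJ(f)$ is generated by the Jacobian determinants of the sequences $f_1,\dots,f_h,y_{i_1},\dots,y_{i_{N-h}}$ with $i_1<\dots<i_{N-h}$. Choose one such determinant $\Delta\notin\fc$, and put $y=y_{i_1}\cdots y_{i_{N-h}}$. Only $h$ of the $y_i$ are left out, so $y\in Q$. Hence there is a least $k\geqslant1$ with $y^k\Delta\in\fc$.

Lemma~\ref{lem-cartier} says that $\varphi(y^{p-1}\Delta)=\Delta$. Since $pk-1\geqslant k$, we get
\[
y^{k-1}\Delta=\varphi(y^{pk-1}\Delta)\in\fc,
\]
a contradiction.
\end{proof}

\begin{thm}\label{thm-p}
Let $T$ be a regular ring of characteristic $p$ that has a finite $p$-basis or is as in \eqref{eq-pres}. Let $I$ be a radical ideal whose minimal primes have height at most $h$, and let $f_1,\dots,f_h\in I$. Then $\cJ(f)$ maps into $\tau(T/I)$.
\end{thm}

\begin{proof}
Let $J\supseteq I$ be an ideal, and let $u\in T$ map into $(J/I)^*$. We must show that $u\cJ(f)\subseteq J$. We begin with three observations.

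(a) \emph{$(f_1\cdots f_h)^{p-1}I\subseteq I^{[p]}$.} Frobenius is flat on the regular ring $T$ \cite{Ku69}. So $I^{[p]}=\bigcap_PP^{[p]}$ over the minimal primes $P$ of $I$, and $P^{[p]}$ is $P$-primary. We may therefore check the claim in each $T_P$. There $P$ has at most $h$ generators, so $P^{h(p-1)+1}T_P\subseteq P^{[p]}T_P$.

(b) \emph{Some $c$ in no minimal prime of $I$ satisfies $cu^q\in J^{[q]}+I$ for all $q\geqslant1$.} By definition some such $c_0$ works for $q\geqslant q_0$. The total quotient ring of $T/I$ is a product of fields, so $u$ lies in the extension of $J$ to it. Thus $c_1u\in J$ for some $c_1$ in no minimal prime of $I$. Take $c=c_0c_1^{q_0}$.

(c) \emph{The ideal $(I:\cJ(f))+cT$ has height greater than $h$.} Indeed, $I:\cJ(f)$ is the intersection of the minimal primes of $I$ that do not contain $\cJ(f)$. These have height $h$ by Lemma~\ref{lem-jac}(1), and none contains $c$.

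The containments in (a) and (b) and the height bound in (c) pass to faithfully flat extensions, and the desired conclusion descends from them. We make no further use of $I$ being radical. So, passing to \eqref{eq-Tprime} if necessary, we may assume that $T$ has a finite $p$-basis. Put
\[
\fc=\{t\in T: tu^q\in J^{[q]}+I\text{ for all }q\geqslant1\}.
\]
For $t\in\fc$, (a) gives
\[
\varphi(t)u^q=\Phi\big((f_1\cdots f_h)^{p-1}tu^{pq}\big)\in\Phi\big(J^{[pq]}+I^{[p]}\big)\subseteq J^{[q]}+I,
\]
so $\varphi(\fc)\subseteq\fc$. By (b), $\fc$ contains $I+cT$, so $\hght(\fc:\cJ(f))>h$ by (c). Lemma~\ref{lem-key} gives $\cJ(f)\subseteq\fc$, and taking $q=1$ yields $u\cJ(f)\subseteq J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
Combine Corollary~\ref{cor-jac}(1) with Theorem~\ref{thm-p}.
\end{proof}

\begin{rmk}
The containment survives localization and completion, as in \cite[Theorem 4.1]{Ji21}. Localization only changes $W$. For the completion $\widehat{T_Q}$, the ideal $I\widehat{T_Q}$ is radical by excellence, and its minimal primes have height at most $h$. The proof above then applies, with $T'$ replaced by its completion at a prime over $Q$. That ring is faithfully flat over $\widehat{T_Q}$ and has the same $p$-basis as $T'$.
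\end{rmk}

\section{Tight Closure in Equal Characteristic 0}\label{sec-def}

From now on $\chr K=0$.

\subsection{The definition}
For ideals, the definitions of Hochster and Huneke \cite[\S\S2--3]{HH99}, recalled in \cite[\S5]{Ji21}, take the following form.

\begin{defn}\label{def-tc}
Let $S$ be a $K$-algebra, $J\subseteq S$ an ideal and $u\in S$. A \emph{witness} for $(J,u)$ consists of
\begin{itemize}
\item a finitely generated subring $\cA\subseteq K$ and a finitely generated $\cA$-algebra $B$;
\item an ideal $J_B\subseteq B$ and an element $u_B\in B$ such that $u_B$ maps into $(J_B(B/\mu B))^*$ for every maximal ideal $\mu$ of $\cA$;
\item an $\cA$-algebra map $B\to S$ sending $u_B$ to $u$ and $J_B$ into $J$.
\end{itemize}
If a witness exists, $u$ is in the \emph{direct closure} of $J$. The \emph{$K$-tight closure} $J^*$ consists of the $u$ that lie in the direct closure of $J$ in $\widehat{S_Q}/\fp$, for every prime $Q$ of $S$ and every minimal prime $\fp$ of $\widehat{S_Q}$.
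\end{defn}

A witness is what \cite{HH99} calls descent data for an affine progenitor, with two harmless normalizations. We have inverted an element of $\cA$ to replace ``almost all $\mu$'' by ``all $\mu$''. We have also enlarged $B$, as Fact~\ref{fact-tc}(2) permits, so that the ambient module of the progenitor is the ring itself.

We keep the same letters for images of elements and extensions of ideals. Direct closure is preserved by every $K$-algebra map $S\to S'$, by composition. So is $K$-tight closure, since each of the complete local domains attached to $S'$ receives a compatible map from one attached to $S$. A witness over $\mathbb Q$ is also one over $K$, so our results hold for the equational tight closure ($K=\mathbb Q$) of $K$-algebras as well.

\subsection{Test elements in the affine case}

\begin{prop}\label{prop-affine}
Let $T$ be \'etale over $K[x_1,\dots,x_N]$. Let $P_1,\dots,P_r$ be primes of height at most $h$, put $I=\bigcap_iP_i$, and let $f_1,\dots,f_h\in I$. If $u\in T$ is in the direct closure of an ideal $J$ in every $T/P_i$, then $u\cJ(f)\subseteq J+I$.
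\end{prop}

\begin{proof}
We may assume $J\supseteq I$. Choose witnesses $B_i\to T/P_i$, defined over $\cA_i$. Spread out the data over a finitely generated subring $\cA\subseteq K$ containing all $\cA_i$. This gives an \'etale $\cA[x_1,\dots,x_N]$-algebra $T_\cA$, elements $u,f_1,\dots,f_h\in T_\cA$, and ideals with
\[
(f_1,\dots,f_h)+\textstyle\prod_iP_{i,\cA}\subseteq I_\cA\subseteq J_\cA,
\]
together with $\cA_i$-algebra maps $B_i\to T_\cA/P_{i,\cA}$ sending $u_{B_i}$ to $u$ and $J_{B_i}$ into $J_\cA$.

The ring $T/I$ is geometrically reduced, and its components have dimension at least $N-h$. After inverting an element of $\cA$, all fibers of $T_\cA/I_\cA$ have these two properties, because both are constructible \cite[\S\S9.5, 9.7]{EGA}. By generic freeness \cite[Theorem 24.1]{Ma86}, we may also assume that $M=(J_\cA+u\cJ(f))/J_\cA$ and $T_\cA/(J_\cA+u\cJ(f))$ are $\cA$-free.

Fix a maximal ideal $\mu\subset\cA$, and denote reduction to the finite field $\kappa=\cA/\mu$ by a subscript. Then $T_\kappa$ is regular with $p$-basis $x_1,\dots,x_N$, and $I_\kappa$ is radical with minimal primes of height at most $h$. Each such prime $\fq$ contains some $P_{i,\kappa}$. So $T_\kappa/\fq$ receives a map from $B_i/\mu_iB_i$, where $\mu_i=\mu\cap\cA_i$ is maximal. By Fact~\ref{fact-tc}, $u$ maps into $(J_\kappa/I_\kappa)^*$, and Theorem~\ref{thm-p} gives $u\cJ(f)\subseteq J_\kappa$.

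The map $M\otimes\kappa\to T_\kappa/J_\kappa$ is thus zero. It is also injective, because the cokernel of $M\hookrightarrow T_\cA/J_\cA$ is free. As $M$ is free, $M=0$.
\end{proof}

\section{Test Elements in Characteristic 0}\label{sec-0}

\subsection{Descent}

\begin{lem}\label{lem-descent}
Let $S=\varinjlim S_\lambda$ be a filtered colimit of $K$-algebras. Let $\fb,J$ be ideals and $u$ an element of some $S_{\lambda_0}$. Let $P\supseteq\fb S$ be a prime such that $PS_P$ is generated by $h$ elements and $u$ is in the direct closure of $J$ in $S/P$. Then for all large $\lambda$ there is a prime $P_\lambda\supseteq\fb S_\lambda$ of height at most $h$ that maps into $P$, and such that $u$ is in the direct closure of $J$ in $S_\lambda/P_\lambda$.
\end{lem}

\begin{proof}
Choose $g_1,\dots,g_h\in P$ and $s\notin P$ with $sP\subseteq(g_1,\dots,g_h)$. After increasing $\lambda_0$, these elements lift to $S_{\lambda_0}$, and that ring has an ideal $\fa\supseteq\fb$ with $\fa S=P$ and $s\fa\subseteq(g_1,\dots,g_h)$. Now $S/P=\varinjlim S_\lambda/\fa S_\lambda$, and a witness involves only finitely many elements and equations. So the witness factors through a witness in $S_\lambda/\fa S_\lambda$ for all large $\lambda$.

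Let $P_\lambda$ be a minimal prime of $(g_1,\dots,g_h)S_\lambda$ contained in the preimage of $P$. It has height at most $h$ by Krull's height theorem. It does not contain $s$, so it contains $\fa$.
\end{proof}

\begin{prop}\label{prop-regular}
Let $T$ be any regular $K$-algebra. Let $P_1,\dots,P_r$ be primes of height at most $h$, each containing $f_1,\dots,f_h$. Put $\delta=\det(D_jf_i)$, where $D_1,\dots,D_h$ are $K$-derivations of $T$. If $u\in T$ is in the direct closure of an ideal $J$ in every $T/P_i$, then $\delta u\in J+\bigcap_iP_i$.
\end{prop}

\begin{proof}
Since $\chr K=0$, the map $K\to T$ is regular. By Theorem~\ref{thm-popescu}, $T=\varinjlim T_\lambda$ with each $T_\lambda$ \'etale over a polynomial ring. Lift $u$, the $f_i$ and generators of $J$ to some $T_{\lambda_0}$. Apply Lemma~\ref{lem-descent} to each $P_i$, with $\fb=(f_1,\dots,f_h)$ and a common large $\lambda$. Say $T_\lambda$ is \'etale over $K[x_1,\dots,x_N]$. Proposition~\ref{prop-affine} gives
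\[
u\cJ(f)\subseteq J+\textstyle\bigcap_iP_{i,\lambda}\quad\text{in }T_\lambda .
\]
The composite of $T_\lambda\to T$ with $D_j$ is a $K$-derivation, so it equals $\sum_kD_j(x_k)\partial_k$. Hence $\delta\in\cJ(f)T$ by the Cauchy--Binet formula. Mapping the displayed containment to $T$ finishes the proof.
\end{proof}

\subsection{The semianalytic case}

\begin{thm}\label{thm-0}
Let $T$ be an excellent regular $K$-algebra, and let $R=T/I$, where $I$ is a radical ideal whose minimal primes have height at most $h$. Put $\delta=\det(D_jf_i)$, where $f_1,\dots,f_h\in I$ and $D_1,\dots,D_h$ are $K$-derivations of $T$. Then $\delta$ maps into $\tau(R')$ for every regular map $R\to R'$.
\end{thm}

\begin{proof}
Let $J\subseteq R'$ be an ideal and $u\in J^*$. It suffices to show that $\delta u\in JS$, where $S$ is the completion of $R'$ at an arbitrary maximal ideal. Let $\fq\subset R$ be the prime under that ideal. The map $R_\fq\to S$ is flat, and its closed fiber is regular, hence geometrically regular in characteristic $0$. So $R\to S$ is regular by Theorem~\ref{thm-andre}. Thus $S$ is reduced, and by Theorem~\ref{thm-popescu} it is a filtered colimit of standard smooth $R$-algebras $S_\lambda$.

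Lift $u$ and generators of $JS$ to some $S_{\lambda_0}$. Apply Lemma~\ref{lem-descent}, with height bound $0$ and $\fb=0$, to each minimal prime of $S$. We obtain $\lambda$ and minimal primes $\fp_1,\dots,\fp_r$ of $S_\lambda$ such that $u$ is in the direct closure of $J$ in every $S_\lambda/\fp_i$, and $\bigcap_i\fp_i$ maps to zero in $S$. Write
\[
S_\lambda=T[Y_1,\dots,Y_m]/(I,G_1,\dots,G_\ell),
\]
where $\gamma=\det(\partial G_i/\partial Y_j)_{i,j\leqslant\ell}$ is a unit in $S_\lambda$.

Let $P_i\subset T[Y]$ be the preimage of $\fp_i$. As $S_\lambda$ is flat over $R$, the prime $P_i$ lies over a minimal prime $P$ of $I$. The ideal $IT_P=PT_P$ has at most $h$ generators, so $\hght P_i\leqslant h+\ell$ by Krull's height theorem. Extend each $D_j$ to $T[Y]$ so that it kills the $Y_k$. The matrix obtained by applying $D_1,\dots,D_h,\partial/\partial Y_1,\dots,\partial/\partial Y_\ell$ to $f_1,\dots,f_h,G_1,\dots,G_\ell$ is block triangular, with determinant $\delta\gamma$. After lifting $u$ and $J$ to $T[Y]$, Proposition~\ref{prop-regular} gives $\delta\gamma u\in J+\bigcap_iP_i$. Mapping to $S$ gives $\delta u\in JS$.
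\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
The ring $T$ in \eqref{eq-pres} is excellent and regular. By Corollary~\ref{cor-jac}(1), $\cJ(R/K)$ is generated by determinants $\delta$ as in Theorem~\ref{thm-0}.
\end{proof}

\subsection{Algebras over an excellent local ring}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
The map $R\to\widehat A\otimes_AR$ is regular and faithfully flat, and it preserves $K$-tight closure. So the hypothesis ascends and the conclusion descends, and we may assume that $A$ is complete. Then $A$ has a coefficient field $L\supseteq K$, and $R$ is semianalytic over $L$.

Let $\fp$ be a minimal prime of $R$. The ring $R_c$ is a finite product of regular domains, so $(R/\fp)_c$ is regular or zero. By Corollary~\ref{cor-jac}(2), some power $c^a$ maps into $\cJ((R/\fp)/L)$, and we may take the same $a$ for all $\fp$. Since $L$-derivations are $K$-derivations, Corollary~\ref{cor-jac}(1) and Theorem~\ref{thm-0} show that $c^a$ maps into the test ideal of $R/\fp$ for $K$-tight closure. Hence $c^aJ^*\subseteq J+\fp$ for every ideal $J\subseteq R$, and so $(0:\fp)\,c^aJ^*\subseteq J$.

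Finally, $\sum_\fp(0:\fp)$ becomes the unit ideal in the product of domains $R_c$, so it contains some power $c^b$. Therefore $c^{a+b}\in\tau(R)$.
\end{proof}

\begin{thebibliography}{HH99}

\bibitem[An74]{An74} M. Andr\'e, \emph{Localisation de la lissit\'e formelle}, Manuscripta Math. \textbf{13} (1974), 297--307.

\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[Fe83]{Fe83} R. Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[HH90]{HH90} M. Hochster and C. Huneke, \emph{Tight closure, invariant theory, and the Brian\c con--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

\bibitem[HH94]{HH94} M. Hochster and C. Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994), 1--62.

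\bibitem[HH99]{HH99} M. Hochster and C. Huneke, \emph{Tight closure in equal characteristic zero}, preprint, 1999.

\bibitem[HH02]{HH02} M. Hochster and C. Huneke, \emph{Comparison of symbolic and ordinary powers of ideals}, Invent. Math. \textbf{147} (2002), 349--369.

\bibitem[Ho02]{Ho02} M. Hochster, \emph{Presentation depth and the Lipman--Sathaye Jacobian theorem}, Homology Homotopy Appl. \textbf{4} (2002), no.~2, 295--314.

\bibitem[Ji21]{Ji21} Z. Jiang, \emph{Test elements in equal characteristic semianalytic algebras}, arXiv:2104.12867.

\bibitem[Ka70]{Ka70} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem[KLZ]{KLZ} M. Katzman, G. Lyubeznik and W. Zhang, \emph{An upper bound on the number of $F$-jumping coefficients of a principal ideal}, arXiv:1010.1890.

\bibitem[Ku69]{Ku69} E. Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

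\bibitem[Ku86]{Ku86} E. Kunz, \emph{K\"ahler Differentials}, Vieweg, 1986.

\bibitem[LS81]{LS81} J. Lipman and A. Sathaye, \emph{Jacobian ideals and a theorem of Brian\c con--Skoda}, Michigan Math. J. \textbf{28} (1981), 199--222.

\bibitem[Ma86]{Ma86} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem[ST12]{ST12} K. Schwede and K. Tucker, \emph{A survey of test ideals}, Progress in Commutative Algebra 2, de Gruyter, 2012; arXiv:1104.2000.

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Sw98]{Sw98} R. G. Swan, \emph{N\'eron--Popescu desingularization}, Algebra and Geometry (Taipei, 1995), International Press, 1998, 135--192.

\end{thebibliography}

\end{document}
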